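# Asymptotic independence and insensitivity fail in the supermarket model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramson, Lu and Prabhakar conjectured that the queues of the supermarket model become independent in equilibrium as the number of servers grows, for general job sizes and local service disciplines. Under processor sharing, this would make the limiting queue-length law depend on the job sizes only through their mean. We disprove both statements. The counterexamples have phase-type job sizes arbitrarily close to exponential, and they exist for every sufficiently large fixed number of choices.

## 1. Introduction

There are $N$ unit-speed servers. Jobs arrive in a Poisson process of rate $\lambda N$, where $\lambda<1$, and have independent sizes with law $G$ of mean 1. Each job samples $d\ge2$ servers uniformly, with or without replacement, and joins one holding the fewest jobs. Ties are broken uniformly. The servers use processor sharing: a server with $n$ jobs serves each at speed $1/n$. Let $Q^N_1,\dots,Q^N_N$ be the stationary queue lengths.

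### Previous results

For exponential $G$, any fixed number of queues become independent as $N\to\infty$, and

$$
\mathbb P(Q_1^N\ge n)\longrightarrow s_n^*:=\lambda^{(d^n-1)/(d-1)}. \tag{1}
$$

This is due to Vvedenskaya, Dobrushin and Karpelevich [16], Mitzenmacher [11] and Graham [6]. Luczak and Norris [10] proved strong approximations on finite time intervals. Luczak and McDiarmid [9] obtained rates of convergence in equilibrium.

The theory for general $G$ rests on the *ansatz* of Bramson, Lu and Prabhakar [2, 3]. It asserts asymptotic independence in equilibrium for every $G$, every $\lambda<1$ and every local service discipline. For processor sharing it implies (1) for every $G$, a property called *asymptotic insensitivity*. The best results I know are all positive.

- The ansatz holds for sufficiently small $\lambda$, and for FIFO service with decreasing hazard rate [3]. See also [4, 14].
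- For processor sharing and general $G$, there is a mean-field limit on finite time intervals, and its fixed point has tails $s_n^*$ [15].
- For processor sharing, asymptotic insensitivity holds for hyperexponential laws of order two [8].

### New results

**Theorem 1.** *There are phase-type laws $G$ of mean 1, arbitrarily close to $\mathrm{Exp}(1)$ in Wasserstein distance, with the following property. For every sufficiently large $d$ there is a nonempty open interval of loads $\lambda\in(0,1)$ for which:*

*(a) The unique mean-field fixed point $x^*$ is linearly unstable, and the mean-field equation has an attracting nonconstant periodic solution.*

*(b) No subsequential limit of the law of the stationary empirical measure gives positive mass to $x^*$.*

*(c) The ansatz fails:*

$$
\liminf_{N\to\infty}\ \sup_n\ \operatorname{Cov}\big(\mathbf 1\{Q_1^N\ge n\},\mathbf 1\{Q_2^N\ge n\}\big)>0 .
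$$

*(d) Asymptotic insensitivity fails:*

$$
\liminf_{N\to\infty}\ \sup_n\ \big|\mathbb P(Q_1^N\ge n)-\lambda^{(d^n-1)/(d-1)}\big|>0 .
$$

Here $G$, $d$ and $\lambda$ are all fixed as $N\to\infty$. The instability also occurs for a standard family of job sizes.

**Theorem 2.** *Let $\vartheta>2\pi^2$ be sufficiently close to $2\pi^2$. Let $G$ be Erlang with mean 1 and sufficiently many stages. For all sufficiently large $d$, the fixed point is linearly unstable at the load given by $d\lambda^{1+d+d^2}=\vartheta$.*

The proofs give no explicit threshold for $d$. They do not decide the case $d=2$ or the FIFO case of the ansatz.

### Outline

We use loads at which almost every server holds two jobs. A departure from such a server is replaced almost at once. The small leftover stream of arrivals creates third jobs, which shift later departure times. When job sizes are nearly lattice-valued, this feedback synchronises the servers. Oscillations in a different mean-field queueing network were found in [13].

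Sections 3 and 4 show that the feedback produces a supercritical Hopf bifurcation. Instability alone does not stop the stationary laws from concentrating at $x^*$, so Section 5 proves that they avoid it. Section 6 shows that no other stationary solution of the mean-field equation has the marginals (1).

## 2. The mean-field equation

Let $G$ be phase-type with $m$ phases, all reachable, initial law $\beta$ and subgenerator $T$. Then $\nu=\beta(-T)^{-1}$ is a probability vector. A job with phase law $\nu$ has remaining size with density $\bar G(t)=G(t,\infty)$.

A server state is a finite multiset $a$ of phases, and its *level* is $|a|$. For a signed measure $x$ on states, let $\langle x\rangle$ be its total mass and $x_n$ its restriction to level $n$. Put $p_n=\langle x_n\rangle$ and $s_n=\sum_{k\ge n}p_k$. We use three operators:

- $U$ adds a job with phase law $\beta$;
- $T$ acts within a level, generating the phase changes at speed $1/n$ per job, with killing at departures;
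- $Dx_n$ is the flux into level $n-1$ caused by departures.

Let $\nu^n$ be the law of $n$ independent phases with law $\nu$. Then

$$
T\nu^n=-U\nu^{n-1},\qquad D\nu^n=\nu^{n-1}. \tag{2}
$$

The mean-field equation is $\dot x=F(x)$, where

$$
F(x)_n=\alpha_{n-1}Ux_{n-1}-\alpha_nx_n+Tx_n+Dx_{n+1},
\qquad
\alpha_n=\lambda\sum_{i=0}^{d-1}s_n^is_{n+1}^{d-1-i}. \tag{3}
$$

Note that $\alpha_np_n=\lambda(s_n^d-s_{n+1}^d)$.

Let $x^N$ be the empirical measure of the $N$ servers, and $\mathcal L_N$ its generator. A server at level $n$ receives jobs at rate $\alpha_n(x^N)+O(1/N)$, uniformly in the state. This rate is at most $ds_n^{d-1}$.

A probability vector with $F(x)=0$ is invariant for the one-server chain with frozen rates $\alpha_n(x)$. Every state of this chain leads to the empty state, so its invariant law is unique. By (2), that law is $\sum p_n\nu^n$ with $p_{n+1}=\alpha_np_n$. Summing gives $s_{n+1}=\lambda s_n^d$. Hence the unique fixed point is $x^*=\sum p_n^*\nu^n$, with tails $s_n^*$.

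Let $w(a)\asymp|a|$ be the expected remaining work. Under service alone, $w$ has bounded jumps, bounded jump rate, and drift $-1$ at nonempty states. We can therefore fix $\eta=\eta(G)>0$ such that, at nonempty states, the service drift of $e^{\theta w}$ is at most $-\frac\theta2e^{\theta w}$ for $0<\theta\le4\eta$. Put

$$
\|x\|^2=\sum_ae^{2\eta w(a)}|x(a)|^2,\qquad M(x)=\sum_ae^{4\eta w(a)}x(a).
$$

Let $\mathcal H$ be the resulting Hilbert space and $\mathcal H_0$ its subspace of mass zero. Levels have polynomially many states, so $\mathcal H$ embeds in $\ell^1$ and $F$ is a continuous polynomial map on $\mathcal H$. Spectra of $F'(x^*)$ are taken on $\mathcal H_0$.

**Lemma 3.** *The service-only semigroup, killed on leaving the levels $n\ge3$, is exponentially stable on $\mathcal H$.*

*Proof.* Let $P_t$ be its kernel, and consider $P_t(a,b)e^{\eta(w(b)-w(a))}$. The row sums are at most $e^{-\eta t/2}$. The number of jumps is dominated by a Poisson variable of mean $Ct$. So each entry is at most $\min(1,e^{C't-|a-b|_1})$, where states are viewed as points of $\mathbb Z^m$. The column sums are therefore $O((1+t)^m)$, and the Schur test applies. ∎

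**Lemma 4.** *Fix $d$ and $\lambda<1$. For large $N$ the system is positive recurrent, and the stationary expectations $\mathbb E M(x^N)$ are bounded in $N$.*

*Proof.* We weight the workload by a slowly increasing function of queue length, in the spirit of [1]. Given $\varepsilon>0$, choose a nondecreasing $\phi$ with

$$
\phi(0)=0,\qquad (n+1)(\phi(n+1)-\phi(n))\le\varepsilon,\qquad \phi(n)=1\ \text{ for } n\ge n_1 .
$$

Put $W_\phi=\sum_a x(a)w(a)\phi(|a|)$ and $s=s_{n_1}$. The jumps of $W_\phi$ are $O(1/N)$.

Service contributes at most $-\sum p_n\phi(n)$ to $\mathcal L_NW_\phi$. An arrival at level $n$ adds at most $(\phi(n)+C\varepsilon)/N$ on average. The level joined is stochastically no larger than that of a uniform server. Hence

$$
\mathcal L_NW_\phi\le-(1-\lambda)s+C\varepsilon .
$$

Servers at levels $n\ge n_1$ receive jobs at rate at most $ds$, so

$$
\mathcal L_NM\le(-2\eta+Cds)M+C_1 .
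$$

Here $C$ depends only on $G$, while $C_1$ may depend on $n_1$ and $d$.

Take $\kappa=Cd/(1-\lambda)$, and then $\varepsilon$ with $\kappa C\varepsilon\le\eta/2$. For $V=Me^{\kappa W_\phi}$ and large $N$,

$$
\mathcal L_NV\le e^{\kappa W_\phi}\big(\mathcal L_NM+\kappa M\mathcal L_NW_\phi+O(M/N)\big)\le e^{\kappa W_\phi}(-\eta M+C_1).
$$

Since $W_\phi\le CM$, the right side is at most $-\eta V/2+C_2$. Foster's criterion gives both claims. ∎

The probability vectors with $M\le C$ form a compact subset of $\mathcal H$, so the stationary laws of $x^N$ are tight.

In stationarity, $x^N(t)-x^N(0)-\int_0^tF(x^N)$ is a martingale of mean square norm $O(t/N)$, plus an $\ell^1$ error $O(t/N)$. Also, $F$ is $\ell^1$-Lipschitz on probability vectors. By Gronwall's lemma, **every subsequential limit is the law of $x(0)$ for a stationary random solution $(x(t))_{t\in\mathbb R}$ of (3).**

## 3. The job-size law

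For a job size $S$ with any law $G$ of mean 1, define

$$
B(t)=\int_t^\infty\bar G,\qquad g(z)=\mathbb Ee^{-2zS},\qquad J(t)=\mathbb E[e^{-2zS};S>t],
$$

$$
K(z)=3\int_0^\infty\big[e^{-3zt}\bar G(t)-e^{-zt}J(t)\big]\bar G(t)B(t)\,dt .
$$

For $\vartheta>0$, put

$$
\Delta_0=z-\tfrac12(1-g),\qquad \Delta_1=1-g-K,\qquad \Delta=\Delta_0+\vartheta\Delta_1 .
$$

Section 4 shows that $\Delta$ governs the spectrum of $F'(x^*)$ for large $d$. We have $K(0)=0$ and $K'(0)=6\int\bar GB^2=2$. So $\Delta$ always has at least a double zero at the origin.

**Proposition 5.** *There are phase-type laws $G$ of mean 1, arbitrarily close to $\mathrm{Exp}(1)$, with the following property. On some interval $I=[\vartheta_-,\vartheta_+]\subset(0,\infty)$, the function $\Delta$ has a continuous branch $z(\vartheta)$ of simple zeros, with $\operatorname{Im}z(\vartheta)>0$, such that:*

1. *The origin is exactly a double zero. The only other possible zeros in $\operatorname{Re}z\ge0$ are $z(\vartheta)$ and its conjugate.*
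2. *$\operatorname{Re}z(\vartheta_-)<0<\operatorname{Re}z(\vartheta_+)$.*
3. *Whenever $z(\vartheta)=i\omega$ with $\omega$ real, the following number has negative real part:*

$$
\mathfrak c=\frac{\Delta_0(i\omega)\,\Delta_0(2i\omega)}{2\,\Delta'(i\omega)\,\Delta(2i\omega)} . \tag{4}
$$

*Proof.* Let $h>0$ be small, and put

$$
\rho=1-h,\qquad\Omega=\frac{2\pi}h,\qquad p=\frac5{12\Omega^2},\qquad\vartheta=\frac{\Omega^2}\sigma,\quad \frac17\le\sigma\le\frac15 .
$$

Let $G_0$ give mass $h\rho^{j-1}$ to $jh$ for $j\ge1$. We first verify properties 1–3 for

$$
G=(1-p)G_0+p\,\mathrm{Exp}(1).
$$

This law has mean 1 and tends to $\mathrm{Exp}(1)$ as $h\to0$. All estimates below are uniform in $\sigma$.

**Step 1: explicit formulas.** Work in $\operatorname{Re}z\ge-1/4$. Let $g_0,K_0$ be the functions associated with $G_0$. The function $K$ is trilinear in $G$, and both components of $G$ have tails $O(e^{-t})$. One integration by parts therefore gives

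$$
K=O(1/|z|),\qquad K=K_0+O(p/|z|).
$$

Put $\zeta=e^{-zh}$. For $G_0$ and $t\in[jh,(j+1)h)$, we have $\bar G=\rho^j$, $B=\rho^j(1-t+jh)$ and $J=\rho^j\zeta^{2j}g_0$. Summing geometric series gives

$$
\frac1{g_0}=1+\frac{e^{2zh}-1}h,\qquad K_0=\frac{k_1}z+\frac{k_2}{z^2},
$$

where

$$
k_1=\frac{1-\rho\zeta^3-3g_0(1-\rho\zeta)}{1-\rho^3\zeta^3},\qquad
k_2=\frac{3g_0(1-\zeta)-(1-\zeta^3)/3}{1-\rho^3\zeta^3}.
$$

Write $z=z_\ell+v$, where $z_\ell=i\ell\Omega$, $\ell\in\frac12\mathbb Z\setminus\{0\}$ and $|v|\le1/4$. Then $\zeta=\pm e^{-vh}$, with the plus sign for integer $\ell$. As functions of $v$, both $k_1$ and $k_2$ depend on $\ell$ only through this sign. They are real for real $v$, and they converge uniformly as $h\to0$.

Define the real numbers $(a,b,e)=(k_1(0),k_1'(0),k_2(0))$. The limits as $h\to0$ are as follows.

| | $k_1$ | $k_2$ | $(a,b,e)$ |
|---|---|---|---|
| $\ell\in\mathbb Z$ | $\frac{1+3v}{3+3v}-\frac1{1+2v}$ | $\frac{3v/(1+2v)-v}{3+3v}$ | $(-\frac23,\frac83,0)$ |
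| $\ell\notin\mathbb Z$ | $1-\frac3{1+2v}$ | $\frac3{1+2v}-\frac13$ | $(-2,6,\frac83)$ |

**Step 2: only boundedly many $\ell$ matter.** On bounded sets,

$$
\Delta/\vartheta\longrightarrow\frac{2z^2}{(1+z)(1+2z)} .
$$

So the zero at the origin is exactly double. Any other zeros with $\operatorname{Re}z\ge0$ tend to infinity as $h\to0$. At such a zero, taking real parts in $\Delta/\vartheta=0$ gives

$$
\operatorname{Re}(1-g)\le\operatorname{Re}K+O(h^2|1-g|). \tag{5}
$$

Since $|g|\le1$, it follows that $g\to1$ and $g_0\to1$. Thus $z=z_\ell+v$ with $v\to0$.

Because $\operatorname{Re}(1-g_0)\ge\frac12|1-g_0|^2$, the left side of (5) is at least $|v|^2+p/2$. Because $a$ is real, the right side is $O(|v|/|z|+|z|^{-2})+o(p)$. Hence $|z|^{-2}\ge cp$, so $\ell$ is bounded independently of $h$.

**Step 3: the zero near $z_\ell$.** For fixed $\ell$ we have $\Delta/\vartheta=2v/(1+2v)+O(h)$ on $|v|\le1/4$. There is thus exactly one zero in this disc, it is simple, and it has $v=O(h)$. For $v=O(h)$, Step 1 gives

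$$
\frac\Delta\vartheta=2v-4v^2-\frac{a+\sigma\ell^2+bv}{z_\ell}-\frac{e+5\ell^2/12}{z_\ell^2}+O(h^3). \tag{6}
$$

With $\mu=(a+\sigma\ell^2)/2$, the zero is

$$
v=\frac\mu{z_\ell}-\frac{4\mu^2+b\mu+e+5\ell^2/12}{2\ell^2\Omega^2}+O(h^3). \tag{7}
$$

The first term is purely imaginary. Consider the limit of the numerator of the second term.

- If $\ell\notin\mathbb Z$, it is positive, since $4\mu^2+6\mu+\frac83\ge\frac5{12}$.
- If $\ell\in\mathbb Z$ and $|\ell|\ge2$, it is at least $-\frac49+\frac53>0$.
- If $\ell=\pm1$, it equals $4(\mu+\frac14)(\mu+\frac5{12})=\sigma^2-\frac1{36}$.

This proves properties 1 and 2, with $z(\vartheta)$ the zero near $z_1$.

**Step 4: the sign of $\operatorname{Re}\mathfrak c$.** Suppose $z(\vartheta)=i\omega$, and let $\mu=(a+\sigma)/2$. By (7), we have $\sigma\to1/6$, $\mu\to-1/4$ and $v=\mu/z_1+O(h^3)$. Cauchy's estimate allows us to differentiate (6):

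$$
\frac{\Delta'(i\omega)}\vartheta=2-\frac{8\mu+b}{i\Omega}+O(h^2)=2\Big(1+\frac i{3\Omega}+o(h)\Big).
$$

Next, $2i\omega=z_2+4\mu/z_2+O(h^3)$. Applying (6) with $\ell=2$ gives

$$
\frac{\Delta(2i\omega)}\vartheta=\frac{3a}{z_2}-\frac{64\mu^2+4b\mu+e+5/3}{z_2^2}+O(h^3)
=\frac{3a}{2i\Omega}\Big(1-\frac{3i}{4\Omega}+o(h)\Big).
$$

Finally, $\Delta_0(ij\omega)=ij\Omega(1+O(h^2))$ for $j=1,2$. Since $a$ is real and negative,

$$
\mathfrak c=\frac{i\,\Omega^3}{3|a|\vartheta^2}\Big(1+\frac{5i}{12\Omega}+o(h)\Big).
$$

This has negative real part for small $h$.

**Step 5: a phase-type law.** Fix such an $h$. A sample from $G_0$ is a geometric number of steps of length $h$. Replace each step by an independent Erlang variable with $k$ stages and mean $h$. The mixture $G$ then becomes phase-type, and its mean is still 1.

As $k\to\infty$ these laws converge, with $\mathbb Ee^{3S/4}$ bounded. So $\Delta$ converges locally uniformly on $\operatorname{Re}z>-1/4$. Its zeros in $\operatorname{Re}z\ge0$ stay bounded, because $\Delta-z$ is uniformly bounded there. The double zero at the origin is always present. By Hurwitz's theorem and compactness of $I$, properties 1–3 hold for large $k$. ∎

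## 4. A supercritical Hopf bifurcation

Parametrise the load by

$$
\vartheta=ds_3^*=d\lambda^{1+d+d^2},
$$

which increases with $\lambda$. As $d\to\infty$, uniformly for $\vartheta$ in compact subsets of $(0,\infty)$,

$$
1-\lambda\sim\frac{\log d}{d^2},\quad p_1^*\sim\frac{\log d}d,\quad p_2^*\to1,\quad\alpha_1^*\sim\frac d{\log d},\quad\alpha_2^*\sim\frac\vartheta d .
$$

We use the standard Hopf normal form [7]. Suppose $F'(x^*)$ has simple eigenvalues $\pm i\omega\ne0$ and the rest of its spectrum lies in $\operatorname{Re}z<0$. Then the local centre manifold has a complex coordinate $\xi$ in which

$$
\dot\xi=i\omega\xi+\mathfrak c_d\,\xi|\xi|^2+O(|\xi|^4). \tag{8}
$$

**Proposition 6.** *Take $G$ and $I$ from Proposition 5. For every large $d$ there is a load $\lambda_d$, with $\vartheta$ in the interior of $I$, at which these spectral conditions hold and $\operatorname{Re}\mathfrak c_d<0$. For $\lambda$ slightly above $\lambda_d$, the critical eigenvalues have positive real part.*

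*Proof.* Steps 1–3 apply to any phase-type $G$.

**Step 1: coordinates.** Put

$$
X=d(x-x^*),\qquad y=d(s_2^*-s_2),\qquad u_n=d\lambda\big(s_n^d-(s_n^*)^d\big),\qquad f_n=d(\alpha_nx_n-\alpha_n^*x_n^*).
$$

For a level-$n$ vector $v$, write $v^\perp=v-\langle v\rangle\nu^n$. Then

$$
f_n=(u_n-u_{n+1})\nu^n+\alpha_nX_n^\perp,\qquad\dot X_n=Uf_{n-1}-f_n+TX_n+DX_{n+1}. \tag{9}
$$

Let $Z=X_2+UX_1+U^2X_0$. The fast fluxes $f_0$ and $f_1$ cancel in $\dot Z$. With $\mathcal Q=T+UD$ on level 2,

$$
\dot Z=\mathcal QX_2+(UT+U^2D)X_1+DX_3-f_2 .
$$

Put $R=(Z^\perp,X_3,X_4,\dots)$. Then $(X_0,X_1^\perp,y,R)$ are linear coordinates on $\mathcal H_0$, independent of $d$. In these coordinates, (3) becomes

$$
\begin{aligned}
\dot X_0&=u_1+\langle DX_1\rangle, &&\text{(10a)}\\
\dot X_1^\perp&=-f_1^\perp+(TX_1+DX_2-u_1\beta)^\perp, &&\text{(10b)}\\
\dot y&=u_2-u_1+\langle DX_2\rangle, &&\text{(10c)}\\
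\dot R&=\mathcal AR+\mathcal B(X_0,X_1)+\mathcal C(f_2,f_3,\dots). &&\text{(10d)}
\end{aligned}
$$

The linear operators $\mathcal A,\mathcal B,\mathcal C$ are bounded and independent of $d$. The operator $\mathcal A$ is block triangular. One diagonal block is the finite irreducible generator $\mathcal Q$, restricted to mass zero. The other is the generator in Lemma 3. So $\mathcal A$ is exponentially stable.

**Step 2: the limit $d\to\infty$.** Replace $X_0$ and $X_1^\perp$ by the fluxes $q_0=u_1$ and $q_1=f_1^\perp$. Write $Y=(q_0,q_1,y,R)$. The inverse change of variables $X=\Theta_d(Y)$ is given by

$$
X_0=d\lambda\Big[1-\Big(1+\frac{q_0}{ds_2^*}\Big)^{1/d}\Big],\qquad
X_1^\perp=\frac{p_1^*+(y-X_0)/d}{p_2^*+(q_0-u_2)/d}\,q_1,
$$

where $u_2=\vartheta[(1-y/(ds_2^*))^d-1]$. Uniformly on bounded complex balls of $Y$,

$$
dX_0\to-q_0,\qquad X_1^\perp\to0,\qquad u_2\to u:=\vartheta(e^{-y}-1),\qquad\alpha_2\to0 .
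$$

When $X_{\ge3}$ is bounded, we have $|s_n|\le C/d$ for all $n\ge3$, and hence

$$
|u_3|+\|f_{\ge3}\|=O\big(d^2(C/d)^{d-1}\big). \tag{11}
$$

So (10) takes the form $\frac{d}{dt}\Theta_d(Y)=\Psi_d(Y)$. The maps $\Theta_d$ and $\Psi_d$ are holomorphic and converge uniformly on balls, so their Taylor coefficients converge too.

The limit of $\Theta_d$ is $(0,0,y,R)$. In the limit of $\Psi_d$ we have $X_0=0$, $X_1=y\nu$, $f_2=u\nu^2$ and $f_{\ge3}=0$. The only nonlinearity of the limit system is the scalar function $u(y)$.

**Step 3: the characteristic function.** In the limit system, regard $u$ as an input and take time dependence $e^{zt}$ with $\operatorname{Re}z>0$. Equation (10a) gives $q_0=-y$, and (10b) determines $q_1$. Equation (10d) and the mass constraint give $X_{\ge4}=0$ and

$$
X_3=u(z-T)^{-1}U\nu^2,\qquad(z-\mathcal Q)X_2=-zy\,U\nu-u\nu^2+DX_3 . \tag{12}
$$

For a level-2 law $\mu$, the quantity $\langle D(z-\mathcal Q)^{-1}\mu\rangle$ is the Laplace transform of the departure rate of a server that starts from $\mu$ and replaces each departure at once. Its two slots work at speed $1/2$. A slot whose job has remaining size $r$ contributes $e^{-2zr}/(1-g)$. The transform is therefore $1/z$ for $\mu=\nu^2$, and $1/(2z)+g/(1-g)$ for $\mu=U\nu$.

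Now start from $U\nu^2$. The remaining sizes $r_1,r_2,r_3$ are independent; the first two have density $\bar G$ and the third has law $G$. With $r=\min r_i$, the server returns to level 2 at time $3r$. The two survivors then finish at times $r+2r_i$. So the term $DX_3$ contributes $u\,\Xi/(1-g)$, where

$$
\Xi=\mathbb E\sum_{\text{survivors}}e^{-z(r+2r_i)}
=2\int_0^\infty e^{-zt}\Big[\bar G\,(\tilde B\bar G+BJ)\,dt+B\tilde B\,G(dt)\Big]
$$

and $\tilde B(t)=\int_t^\infty e^{-2zr}\bar G(r)\,dr$.

We have $\bar G^2dt+B\,G(dt)=-d(\bar GB)$ and $2z\tilde B=e^{-2zt}\bar G-J$. Integration by parts then gives $\Xi=(1-g)/z-K$. Substituting, the left side of (10c) minus the right side equals

$$
\frac{\Delta_0(z)\,y-\Delta_1(z)\,u}{1-g(z)} . \tag{13}
$$

Let $A_d=F'(x^*)$, and consider

$$
P_d(z)=z\Theta_d'(0)-\Psi_d'(0)=(z-A_d)\Theta_d'(0).
$$

Take the block with rows (10a), (10b), (10d) and columns $q_0,q_1,R$. Its limit is invertible on a half-plane $\operatorname{Re}z>-c$. On compact subsets of that half-plane, $P_d$ therefore has a scalar Schur complement $\chi_d$ for large $d$. Putting $u=-\vartheta y$ in (13), we obtain

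$$
\chi_d\longrightarrow\chi=\frac\Delta{1-g}\qquad\text{locally uniformly.} \tag{14}
$$

In this region the spectrum of $A_d$ is the zero set of $\chi_d$. Simple zeros are algebraically simple eigenvalues. The associated left and right null vectors of $P_d$ converge, when normalised to have $y$-component 1.

**Step 4: the rest of the spectrum.** Let $\operatorname{Re}z\ge0$, $\|X\|=1$ and $\|(z-A_d)X\|\le1$. In the linearised equations,

$$
u_1=-(ds_2^*/\lambda)X_0,\qquad f_1^\perp=\alpha_1^*X_1^\perp ,
$$

and all other terms on the right of (10) are bounded uniformly in $d$. Since $|z+k|\ge k$ for $k>0$, equation (10a) bounds $u_1$. Then (10b) bounds $f_1^\perp$. Thus $|z|\le C$, uniformly in $d$. Boundary points of a spectrum are approximate eigenvalues, so there is no spectrum with $\operatorname{Re}z\ge0$ and $|z|>C$.

By (14) and Proposition 5, only three eigenvalues can lie in $\operatorname{Re}z\ge0$. They are a simple pair $z_d(\vartheta),\overline{z_d(\vartheta)}$, where $z_d\to z$ uniformly on $I$, and one real eigenvalue $z_d^0\to0$.

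To find the sign of $z_d^0$, let $W(X)=\sum_aw(a)X(a)$. The mean workload has derivative $\lambda-s_1$, so exactly

$$
\frac d{dt}W(X)=X_0 . \tag{15}
$$

By (2) and (12), the limiting null vector at $z=0$ with $y=1$ has

$$
q_0=-1,\qquad X_1=\nu,\qquad X_2=(\vartheta-1)\nu^2,\qquad X_3=-\vartheta\nu^3 .
$$

Its workload is $-(1+\vartheta)W(\nu)$. Since $dX_0\to-q_0$, equation (15) gives

$$
d\,z_d^0\longrightarrow-\frac1{(1+\vartheta)W(\nu)}<0 .
$$

Let $\lambda_d$ correspond to the largest zero of $\operatorname{Re}z_d$ in $I$. All the spectral assertions of the proposition now follow.

**Step 5: the cubic coefficient.** Pass to a subsequence along which the critical values of $\vartheta$ converge. It suffices to show that $\mathfrak c_d$ tends to the number (4).

On the centre manifold write $Y=\sum Y_{jk}\xi^j\bar\xi^k$ up to order three, normalised so that $y_{10}=1$. Comparing coefficients, using (8), gives successive equations for

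$$
P_d(2i\omega)Y_{20},\qquad P_d(0)Y_{11},\qquad P_d(i\omega)Y_{21}+\mathfrak c_d\,\Theta_d'(0)Y_{10}.
$$

Each right side is a polynomial in $\omega$, the lower-order $Y_{jk}$, and the Taylor coefficients of $\Theta_d$ and $\Psi_d$.

The first operator has an invertible limit, so $Y_{20}$ converges.

For the second equation, (15) shows that the $|\xi|^2$ coefficient of $dX_0$ is zero. Adjoin this scalar equation. The augmented operators converge to $Y\mapsto(P_\infty(0)Y,-q_0)$. This limit is bounded below, because $P_\infty(0)$ has closed range and a one-dimensional kernel on which $q_0\ne0$. Hence $Y_{11}$ converges. Its limit has $q_0=0$, and so $y_{11}=0$ by (10a).

Applying the left null vector to the third equation shows that $\mathfrak c_d$ converges, since $\chi'(i\omega)\neq0$. Call the limit $\mathfrak c_\infty$. Now $u=\vartheta(-y+y^2/2-y^3/6+\cdots)$. By (13), the limiting equations at orders $\xi^2$ and $\xi^2\bar\xi$ are

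$$
\Delta(2i\omega)\,y_{20}=\tfrac12\vartheta\Delta_1(2i\omega),\qquad
\mathfrak c_\infty\,\Delta'(i\omega)=\vartheta\Delta_1(i\omega)\big(y_{20}-\tfrac12\big).
$$

Since $\vartheta\Delta_1(i\omega)=-\Delta_0(i\omega)$, they give $\mathfrak c_\infty=\mathfrak c$. ∎

**Proof of Theorem 2.** For deterministic job sizes,

$$
K=\frac1z-\frac{1-e^{-3z}}{3z^2}-3e^{-2z}\Big(\frac1z-\frac{1-e^{-z}}{z^2}\Big).
$$

At $z=2\pi i$ this gives

$$
\Delta_0=z,\qquad\Delta_0'=0,\qquad\Delta_1=2/z,\qquad\Delta_1'=2-6/z-4/z^2 .
$$

So $2\pi i$ is a simple zero when $\vartheta=2\pi^2$. Its derivative with respect to $\vartheta$ is $1/(\vartheta(3-z+2/z))$, which has positive real part. For $\vartheta$ slightly above $2\pi^2$, there is thus a zero in $\operatorname{Re}z>0$. By Hurwitz's theorem it persists for Erlang laws with many stages. By (14) it then gives an unstable eigenvalue for large $d$. ∎

## 5. The stationary laws avoid the fixed point

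Fix $G$ and $d$ as in Proposition 6. Constants in this section may depend on both.

**Proposition 7.** *For each $\lambda$ slightly above $\lambda_d$, there is a neighbourhood $\mathcal O$ of $x^*$ in $\mathcal H$ such that $\mathbb P(x^N\in\mathcal O)\to0$ in stationarity.*

The idea that noise drives a process away from an unstable equilibrium is classical; see [12]. Here supercriticality provides the control needed to prevent a return.

*Proof.* **Step 1: local geometry.** Split $x-x^*=(x_c,x_s)$ into its critical and stable spectral parts, and identify $x_c$ with a complex number.

We use the centre and strong stable manifold theorems [5, 7]. For $\lambda$ near $\lambda_d$, they give locally invariant graphs $x_s=\Phi_c(x_c)$ and $x_c=\Phi_s(x_s)$, tangent to the spectral subspaces. The graphs are defined on a ball of radius independent of $\lambda$, with uniformly bounded derivatives up to order three.

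Put $\zeta=x_s-\Phi_c(x_c)$ and $\psi=x_c-\Phi_s(x_s)$. Shrink the ball and use an equivalent Hilbert norm on the stable subspace. Invariance of the graphs then gives

$$
\dot\psi=z_d\psi+O(\|x-x^*\|\,|\psi|),\qquad\frac d{dt}\|\zeta\|^2\le-c\|\zeta\|^2,\qquad\|x-x^*\|\le C(|\psi|+\|\zeta\|). \tag{16}
$$

At $\lambda=\lambda_d$, regard $\xi$ as a function of $x_c$. Off the centre manifold, (8) acquires an error $O((|\xi|+\|\zeta\|)\|\zeta\|)$. Since $\operatorname{Re}\mathfrak c_d<0$, the function $V=|\xi|^2+C\|\zeta\|^2$, with $C$ large, satisfies

$$
\dot V\le-c(|\xi|^4+\|\zeta\|^2)
$$

near $x^*$.

Let $\varphi$ be a smooth nonincreasing function of $V$, equal to 1 for $V\le v_0$ and to 0 for $V\ge2v_0$, with $v_0$ small. Extend it by zero outside the ball. The strict inequality $\dot V<0$ on the shell $v_0\le V\le 2v_0$ persists for $\lambda$ near $\lambda_d$. For these $\lambda$,

$$
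\varphi=1\text{ near }x^*,\qquad\varphi'(x)F(x)\ge0\text{ everywhere}. \tag{17}
$$

Fix such a $\lambda>\lambda_d$, and let $\gamma=\operatorname{Re}z_d>0$.

**Step 2: the generator.** Let $r_x(a,b)$ be the one-server jump rates in environment $x$. Let $\mathbf e_{ab}=\mathbf e_b-\mathbf e_a$ be the difference of unit masses. For a bounded $C^3$ function $h$ with bounded derivatives, Taylor's formula gives

$$
\mathcal L_Nh=h'F+\frac1{2N}\sum_{a,b}x(a)r_x(a,b)\,h''(\mathbf e_{ab},\mathbf e_{ab})
+O\Big(M(x)\Big[\frac{\|h'\|_\infty}N+\frac{\|h''\|_\infty+\|h'''\|_\infty}{N^2}\Big]\Big). \tag{18}
$$

In stationarity $\mathbb E\mathcal L_Nh=0$. Take $h=\varphi\,(C-\|\zeta\|^2)$, with $C\ge\|\zeta\|^2$ on the support of $\varphi$. Then (16)–(18) and Lemma 4 give

$$
\mathbb E\big[\varphi\|\zeta\|^2\big]=O(1/N). \tag{19}
$$

Define the noise intensity in the unstable directions by

$$
\Sigma(x)=\sum_{a,b}x(a)r_x(a,b)\,|\psi'(x)\mathbf e_{ab}|^2\le CM(x)^{1/2}.
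$$

Every state leads to the empty state through service transitions. The corresponding vectors $\mathbf e_{ab}$ therefore span a dense subspace of $\mathcal H_0$. So $\psi'(x^*)\mathbf e_{ab}\ne0$ for some service transition. Since $x^*(a)>0$, we have $\Sigma\ge c>0$ near $x^*$.

Choose $\delta>0$ so that, on the set $\{|\psi|\le2\delta,\ \|\zeta\|\le\delta\}$,

$$
\varphi=1,\qquad\Sigma\ge c,\qquad\frac d{dt}|\psi|^2\ge\gamma|\psi|^2 .
$$

Let $\mathcal O=\{|\psi|\le\delta,\ \|\zeta\|\le\delta\}$.

**Step 3: a logarithmic test function.** Let $\tau$ be smooth and nondecreasing, with $\tau(s)=s$ for $s\le\delta^2$ and $\tau$ constant for $s\ge4\delta^2$. For a large constant $r\geq 1$, take

$$
h=\varphi\,\log\big(r+N\tau(|\psi|^2)\big).
$$

Its $j$th derivative is $O(N^{j/2})$ for $j=1,2,3$. So the remainder in (18) is $O(M/\sqrt N)$. The same bound holds for the second-order terms containing derivatives of $\varphi$. The first-order term containing $\varphi'$ is nonnegative by (17).

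We bound the remaining terms, in which only the logarithm is differentiated, on three regions.

*On $\mathcal O$.* With $v=N|\psi|^2$, their sum is at least

$$
\frac{\gamma v}{r+v}+\Sigma\,\frac{r-v}{(r+v)^2}.
$$

For $v\le r/2$ this is at least $2\Sigma/(9r)$. For $v>r/2$ it is at least $\gamma/3-\Sigma/r$. For large $r$, it is therefore always at least $c'/r-6\Sigma^2/(\gamma r^2)$, with $c'>0$ independent of $r$.

*Where $|\psi|>\delta$ and $\|\zeta\|\le\delta$.* The first-order term is nonnegative, and the second-order term is $O(\Sigma/N)$.

*Where $\|\zeta\|>\delta$.* The sum is at least $-C\varphi(1+\Sigma)$. The expectation of this bound over the region tends to zero, by (19) and the Cauchy–Schwarz inequality.

Taking expectations gives

$$
0\ge\frac{c'}r\,\mathbb P(x^N\in\mathcal O)-\frac C{r^2}-o(1),
$$

where $C$ is independent of $r$. Let $N\to\infty$, and then $r\to\infty$. ∎

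## 6. Only the fixed point has the insensitive marginals

Proposition 7 leaves open the possibility that an oscillating state averages to (1). We now rule this out.

**Proposition 8.** *Fix a phase-type $G$ and a compact interval $I\subset(0,\infty)$. For large $d$ and all $\vartheta\in I$, the following holds. If $x(t)$ is a stationary random solution of (3) in the probability vectors, and $\mathbb Es_n=s_n^*$ for every $n$, then $x\equiv x^*$ almost surely.*

*Proof.* Use the notation of Section 4, and put $\Lambda=\log d$. Constants now depend only on $G$ and $I$, and $o(1)$ refers to $d\to\infty$.

We show that the Jensen gap

$$
\Gamma=\mathbb Eu_2=d\lambda\big(\mathbb Es_2^d-(\mathbb Es_2)^d\big)\ge0
$$

controls all fluctuations and satisfies $\Gamma=o(1)\Gamma$.

**Step 1: almost sure bounds.** Equation (3) gives

$$
\dot s_n\ge-Cs_n,\qquad\dot s_{n+1}\ge\lambda s_n^d-Cs_{n+1}.
$$

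Hence $s_{n+1}(t+1/d)\ge(c/d)\,s_n(t)^d$. Put $b=(c/d)^{1/(d-1)}$, which tends to 1. Iterating and taking expectations,

$$
\mathbb E(bs_n)^{d^j}\le s_{n+j}^*\le(s_n^*)^{d^j}.
$$

Letting $j\to\infty$ shows that $s_n\le2s_n^*$ almost surely. Together with (3) and the inequality $\lambda s_2^d\le\dot s_3+Cs_3$, this yields

$$
\|X_{\ge3}\|\le C,\qquad\|X\|+\|\dot X\|\le Cd,\qquad\int_0^1|u_2|\,dt\le C . \tag{20}
$$

Let $H(t)=t^2$ for $|t|\le1$ and $H(t)=2|t|-1$ otherwise. For a stationary process $V$, write

$$
[V]=\big(\mathbb EH(\|V\|)\big)^{1/2}.
$$

The function $H$ is convex, and $\sqrt H$ is concave on $[0,\infty)$. So $[\cdot]$ satisfies the triangle inequality and is not increased by time averaging. It also satisfies $[aV]\le\max(a,\sqrt a)[V]$ for $a>0$. We will use the elementary inequality

$$
s\min(1,t)\le H(s)+H(t)\qquad(s,t\ge0). \tag{21}
$$

The pair $(u_3,f_{\ge3})$ is a holomorphic function of $X_{\ge3}$ that vanishes at 0. By (11), (20) and Cauchy's estimates,

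$$
|u_3|+\|f_{\ge3}\|\le\frac{\|X\|}d,\qquad|\mathbb Eu_3|+\|\mathbb Ef_{\ge3}\|\le\frac{\|\mathbb EX\|+[X]^2}d . \tag{22}
$$

**Step 2: the gap controls the fluctuations.** The explicit formula for $u_2$ and its convexity in $y$ give

$$
u_2+\vartheta y/s_2^*\ge c\big(H(y)+H(u_2)\big).
$$

Since $\mathbb Ey=0$, it follows that $[y]+[u_2]\le C\sqrt\Gamma$.

For $n=1,2$, write $f_n^\perp=\alpha_n^*X_n^\perp+\epsilon_n$. Then

$$
\epsilon_n=\big(u_n-u_{n+1}-\alpha_n^*\langle X_n\rangle\big)\Big(\frac{x_n}{p_n}-\nu^n\Big),\qquad
\Big\|\frac{x_n}{p_n}-\nu^n\Big\|\le C\min\Big(1,\frac{\|X\|}{dp_n^*}\Big). \tag{23}
$$

When $p_n=0$, we interpret $x_n/p_n$ as $\nu^n$.

The quantity $u_1$ has sign opposite to $X_0$, and

$$
cd\min(1,|X_0|)\le|u_1|\le d|X_0| .
$$

If $|X_0|>\sqrt d$, then $X_0>0$ and $y\ge X_0-dp_1^*\ge X_0/2$. So in all cases (10a) gives

$$
\frac d{dt}|X_0|\le-c\sqrt d\,|X_0|+2c\sqrt d\,|y|+C\|X\| .
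$$

Integrating from $-\infty$, we obtain

$$
[X_0]\le C\sqrt\Gamma+Cd^{-1/4}[X].
$$

Next integrate (10b), whose damping rate is $\alpha_1^*\sim d/\Lambda$. Using (23) and $\langle X_1\rangle=y-X_0$, we get

$$
[X_1^\perp]\le C\big(\Lambda[X_0]+\sqrt\Gamma\big)+o(1)[X].
$$

By (22) and (23), $\|f_{\ge2}\|\le C(|u_2|+\|X\|/d)$. Exponential stability of $\mathcal A$ in (10d) then gives

$$
[R]\le C\big([X_0]+[X_1^\perp]+\sqrt\Gamma\big)+o(1)[X].
$$

Adding these bounds and absorbing the terms $o(1)[X]$,

$$
[X]\le C\Lambda\sqrt\Gamma . \tag{24}
$$

**Step 3: the nonlinear errors.** By (21), (23) and (24),

$$
\frac{\mathbb E\|\epsilon_1\|}{\alpha_1^*}\le C\Lambda\,\mathbb E\big[(\|X\|+|u_2|)\min(1,\|X\|)\big]\le C\Lambda^3\Gamma . \tag{25}
$$

Similarly, splitting according to whether $\|X\|\le d^{3/4}$,

$$
\mathbb E\|\epsilon_2\|\le\frac Cd[X]^2+Cd^{-1/4}\,\mathbb E\big[|u_2|\min(1,\|X\|)\big]+C\,\mathbb E\big[|u_2|;\ \|X\|>d^{3/4}\big].
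$$

By stationarity and (20), the last expectation is at most $C\,\mathbb P(\max_{[0,1]}\|X\|>d^{3/4})$. On this event, the bound $\|\dot X\|\le Cd$ forces $\int_0^2H(\|X\|)\,dt\ge c\sqrt d$. Its probability is therefore at most $Cd^{-1/2}[X]^2$. Thus

$$
\mathbb E\|\epsilon_2\|\le C\Lambda^2d^{-1/4}\,\Gamma=o(1)\Gamma . \tag{26}
$$

**Step 4: the means.** By hypothesis, $\mathbb E\langle X_n\rangle=0$ for every $n$. Take expectations in (10); the left sides vanish by stationarity.

Equation (10a) gives $\mathbb Eu_1=O(\|\mathbb EX\|)$. Then (10b) and (25) give

$$
\|\mathbb EX_1\|\le C\Lambda^3\Gamma+o(1)\|\mathbb EX\| .
$$

By (9), (22) and (26),

$$
\|\mathbb Ef_{\ge2}-\Gamma\nu^2\|\le C\|\mathbb EX\|/d+o(1)\Gamma .
$$

Since $\mathcal A$ is invertible, (10d) now yields $\|\mathbb EX\|\le C\Lambda^3\Gamma$. Consequently $\mathbb Ef_{\ge2}=\Gamma\nu^2+o(1)\Gamma$.

Finally, average (9) on the levels $n\ge3$. The killed service generator is invertible by Lemma 3, and $T\nu^3=-U\nu^2$. Therefore

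$$
\mathbb EX_{\ge3}=\Gamma\nu^3+o(1)\Gamma .
$$

The left side has mass zero, so $\Gamma=0$ for large $d$. By (24), $X=0$ almost surely. ∎

## 7. Proof of Theorem 1

Take $G$ from Proposition 5, $d$ large enough for Propositions 6 and 8, and $\lambda$ slightly above $\lambda_d$.

**(a)** Instability is part of Proposition 6. Since $\operatorname{Re}\mathfrak c_d<0<\operatorname{Re}z_d$, the Hopf normal form gives a small attracting cycle. It attracts all points near $x^*$ with $\psi\ne0$. These include probability vectors of the form $x^*+\varepsilon\mathbf e_{ab}$. The set of probability vectors is closed and forward invariant, so it contains the cycle.

**(b)** This follows from Proposition 7.

**(d)** Suppose the supremum in (d) tends to zero along a subsequence. By Section 2, a further subsequence converges to the law of a stationary solution of (3) with $\mathbb Es_n=s_n^*$ for all $n$. Proposition 8 shows that this solution is $x^*$, contradicting (b).

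**(c)** By exchangeability, the covariance in (c) equals $\operatorname{Var}s_n(x^N)+O(1/N)$. If (c) fails, there is a limiting stationary solution in which every $s_n$ is deterministic. The rates $\alpha_n$ are then deterministic, so

$$
F(\mathbb Ex)=\mathbb EF(x)=0 .
$$

Uniqueness of the fixed point gives $\mathbb Ex=x^*$. Proposition 8 again gives $x\equiv x^*$, contradicting (b). ∎

## References

1. M. Bramson. Stability of join the shortest queue networks. *Ann. Appl. Probab.* 21 (2011).
2. M. Bramson, Y. Lu, B. Prabhakar. Randomized load balancing with general service time distributions. *Proc. ACM SIGMETRICS* (2010), 275–286.
3. M. Bramson, Y. Lu, B. Prabhakar. Asymptotic independence of queues under randomized load balancing. *Queueing Syst.* 71 (2012), 247–292.
4. M. Bramson, Y. Lu, B. Prabhakar. Decay of tails at equilibrium for FIFO join the shortest queue networks. *Ann. Appl. Probab.* 23 (2013), 1841–1878.
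5. S.-N. Chow, K. Lu. Invariant manifolds for flows in Banach spaces. *J. Differential Equations* 74 (1988).
6. C. Graham. Chaoticity on path space for a queueing network with selection of the shortest queue among several. *J. Appl. Probab.* 37 (2000).
7. M. Haragus, G. Iooss. *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems.* Springer, 2011.
8. G. Kielanski, B. Van Houdt. On the asymptotic insensitivity of the supermarket model in processor sharing systems. *Proc. ACM Meas. Anal. Comput. Syst.* 5 (2021).
9. M. J. Luczak, C. McDiarmid. Asymptotic distributions and chaos for the supermarket model. *Electron. J. Probab.* 12 (2007), 75–99.
10. M. J. Luczak, J. Norris. Strong approximation for the supermarket model. *Ann. Appl. Probab.* 15 (2005).
11. M. Mitzenmacher. *The Power of Two Choices in Randomized Load Balancing.* PhD thesis, Berkeley, 1996.
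12. R. Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. *Ann. Probab.* 18 (1990).
13. A. Rybko, S. Shlosman, A. Vladimirov. Spontaneous resonances and the coherent states of the queuing networks. arXiv:0708.3073.
14. B. Van Houdt. Global attraction of ODE-based mean field models with hyperexponential job sizes. arXiv:1811.05239.
15. T. Vasantam, A. Mukhopadhyay, R. R. Mazumdar. The mean-field behavior of processor sharing systems with general job lengths under the SQ(d) policy. *Performance Evaluation* (2018).
16. N. D. Vvedenskaya, R. L. Dobrushin, F. I. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. *Probl. Inf. Transm.* 32 (1996).
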